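\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\grad}{\operatorname{grad}}

\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newenvironment{Pf}{\par\noindent Proof.}{\hfill\(\square\)\par\medskip}

\title[On two conformal rigidity problems]{On two conformal rigidity problems: constant flag curvature and Douglas metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Riemannian space forms are conformally flat. The corresponding question for Finsler metrics of constant flag curvature has been answered for special families, such as the $(\alpha,\beta)$-metrics. We answer it in general: a locally conformally flat, or even locally conformally Berwald, Finsler metric of constant flag curvature is Riemannian or locally Minkowskian.

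We also prove that a conformal change preserves the Douglas tensor at a non-critical point of the scale function only if the norm at that point is of Randers type. This gives the description of conformally related Douglas metrics in every dimension, a problem left open by V. S. Matveev and S. Saberali beyond dimension two. Both proofs rest on the gradient field which the scale function induces on the indicatrix, and on its two zeros.
\end{abstract}
\maketitle

\section*{Introduction}
Our main results are the following.

\vspace{0.4cm}
\noindent
{\bf Theorem A} Let $F_0$ be a Berwald metric on a connected manifold of dimension $n\geq 2$ and let $u$ be a non-constant positive function on the manifold. If $F=F_0/u$ has constant flag curvature, then $F$ is Riemannian. Consequently, on a connected manifold every locally conformally Berwald metric of constant flag curvature is Riemannian or locally Minkowskian. This applies in particular to locally conformally flat metrics.

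\vspace{0.4cm}
\noindent
{\bf Theorem B} Let $F$ be a Finsler metric on a manifold $M$ of dimension $n\geq 2$ and let $\sigma\colon M\to\R$ satisfy $d_p\sigma\neq0$. The Douglas tensors of $F$ and $e^{\sigma}F$ coincide over $p$ if and only if
$$F(y)=\sqrt{a(y,y)}+c\,d_p\sigma(y)\qquad (y\in T_pM)$$
for an inner product $a$ and a number $c$. The metrics $F$ and $e^\sigma F$ are both Douglas near $p$ if and only if $F=\sqrt a+d(\chi\circ\sigma)$ near $p$, where $a$ is a Riemannian metric and $\chi$ is a function of one variable.

\vspace{0.4cm}
Both theorems are local. They do not assume completeness, reversibility, analyticity or any special form of the metric.

A Finsler metric is called locally conformally flat if it can be written locally as $e^{\sigma(x)}F_0(y)$ with a Minkowski norm $F_0$. The Riemannian space forms are of this kind, and it is natural to look for non-Riemannian space forms among these metrics. As far as we know, all earlier local results prescribe the form of the norm $F_0$. Theorem A removes this restriction and allows a curved Berwald metric in place of $F_0$.

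The second problem comes from Matsumoto's question whether two non-Riemannian Berwald metrics can be conformal without being homothetic. They cannot \cite{V1}. For the larger class of Douglas metrics there are Randers examples, and the problem is whether there are others. The closest earlier results are these:
\begin{itemize}
\item 2005 - Cs. Vincze \cite{V1} solves Matsumoto's problem.
\item 2013 - G. Chen and X. Cheng \cite{CC} show that the conformally flat weak Einstein metrics in a class of $(\alpha,\beta)$-metrics are Riemannian or locally Minkowskian ($n\geq3$). See \cite{CG} for a later result on Randers metrics.
\item 2015 - G. Chen, Q. He and Z. Shen \cite{CHS} reach the same conclusion for conformally flat $(\alpha,\beta)$-metrics of constant flag curvature.
\item 2016 - Cs. Vincze \cite{V2} characterizes Asanov's singular Finsleroid metrics by the conformal invariance of a contracted Berwald curvature.
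\item 2021 - V. S. Matveev and S. Saberali \cite{MS} prove that conformally related Douglas surfaces are Randers. They state the higher-dimensional case as open; it was known for $(\alpha,\beta)$-metrics (see the references in \cite{MS}).
\end{itemize}
The basic steps towards Theorem A are the elimination of the second derivatives of $u$ (Lemma \ref{inj}), the construction of an invariant cone of possible differentials $du$ (Proposition \ref{cone}), and three extremum arguments on this cone (Theorems \ref{neg}, \ref{zero} and \ref{pos}). Theorem B follows from an explicit integration along lines (Theorem \ref{doug}). In the last section we extend the solution of Matsumoto's problem to R-quadratic metrics.

\section*{Acknowledgement}
The guiding idea is taken from \cite{V2}. There a conformal rigidity condition is read in a single tangent space, contracted with the Riemann-Finsler gradient of the scale function, and reduced to an ordinary differential equation; the zeros of the projected gradient play a decisive role. The equation for the Cartan tensor along geodesics, and its use together with boundedness, are due to H. Akbar-Zadeh \cite{AZ}. Equation (\ref{lin}) below appears in \cite{MS}, and the argument which excludes $\mu>0$ in section 4.2 corresponds to the periodicity condition used there for surfaces.

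\section{Notations and terminology}

\subsection{Finsler metrics} All objects are smooth. A Finsler metric $F$ is positive and smooth off the zero section and positively homogeneous of degree one, and $g_{ij}=\frac12(F^2)_{y^iy^j}$ is positive definite. The Cartan tensor is $C_{ijk}=\frac12\,\partial g_{ij}/\partial y^k$ and the spray coefficients are $G^i$. We use the following known facts; a general reference is \cite{BCS}.
\begin{itemize}
\item[(F1)] The geodesics of a Berwald metric are those of a torsion-free linear connection $D$ whose parallel transports preserve the norm. The metric is locally Minkowskian if $D$ is flat.
\item[(F2)] Suppose that $F$ has constant flag curvature $K$. If $X$ is parallel along a unit speed geodesic $x(t)$, then $c(t)=C_{\dot x}(X,X,X)$ satisfies $c''+Kc=0$ \cite{AZ}.
\item[(F3)] A Minkowski norm whose mean Cartan tensor $I_i=g^{jk}C_{ijk}$ vanishes is Euclidean \cite{De}.
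\item[(F4)] The Douglas tensor is the third $y$-derivative of $G^i-\frac1{n+1}G^m_{y^m}y^i$, and Douglas metrics are those for which it vanishes. A Randers metric $\sqrt a+\beta$ is Douglas if and only if $d\beta=0$ \cite{BM}.
\end{itemize}

\subsection{The indicatrix} Let $F_0$ be a Minkowski norm on an $n$-dimensional vector space $V$. Put
$$\Sigma=\{F_0=1\},\qquad \nu(y)=g_y(y,\cdot)\in V^*.$$
Then $T_y\Sigma=\ker\nu(y)$, $d\nu(a)=g_y(a,\cdot)$, and $\nu$ maps $\Sigma$ diffeomorphically onto the dual indicatrix. We write $h$ for the metric induced by $g$ on $\Sigma$ and $\nabla$ for its Levi-Civita connection. We regard $C$ and $I$ as tensor fields on $\Sigma$, and define $C(a)$ by $h(C(a)a',a'')=C(a,a',a'')$. The Christoffel symbols of $g$ are $C^k_{ij}$ and $C(y,\cdot,\cdot)=0$. Hence the ordinary derivative in $V$ of a tangent vector field $\xi$ of $\Sigma$ is
\begin{equation}\label{gauss}
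d_a\xi=\nabla_a\xi-C(a)\xi-h(a,\xi)\,y .
\end{equation}

Let $\Gamma$ be the compact group of linear isometries of $F_0$, with Lie algebra $\mathfrak g$. For $B\in\mathfrak g$ we have $\nu(y)(By)=0$, and differentiation gives
\begin{equation}\label{skew}
\nu(y)(Ba)=-h(By,a)\qquad(a\in T_y\Sigma).
\end{equation}
Let $\cR$ be the space of those $\rho\in\Lambda^2V^*\otimes\mathfrak g$ which satisfy the first Bianchi identity. For $\rho\in\cR$ put $\rho_ya=\rho(a,y)y$. This vector is tangent to the $\Gamma$-orbit of $y$.

\subsection{Gradient fields and their poles} To a covector $w\in V^*$ we attach
$$\lambda=w|_\Sigma,\qquad W=W_w=\grad\lambda,\qquad N=N_w=\lambda\,\Id+C(W).$$
Thus $w=\lambda\nu+g(W,\cdot)$. To a symmetric bilinear form $A$ on $V$ we attach
$$f(y)=A(y,y),\qquad Z=\tfrac12\grad f,$$
and the endomorphism field $A^\sharp$ of $T\Sigma$ given by $h(A^\sharp a,a')=A(a,a')$. We abbreviate $Ae=A(e,\cdot)$, so that $Z(y)=W_{Ay}(y)$ and $A^\sharp a=W_{Aa}(y)$ for $a\in T_y\Sigma$. Formula (\ref{gauss}) gives
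\begin{equation}\label{hess}
\nabla_aW=-Na,\qquad \nabla_aZ=A^\sharp a-C(Z)a-fa .
\end{equation}
If $w\neq0$, then by strict convexity $W$ has exactly two zeros: the maximum point $y_+(w)$ and the minimum point $y_-(w)$ of $\lambda$. We call them the \emph{poles} of $w$.

\begin{Lem}\label{poles}
If $F_0$ is not Euclidean, then $|I|^2$ is not constant on $\Sigma$, and $\nabla_WC$ does not vanish identically for any $w\neq0$.
\end{Lem}

\begin{Pf}
The form $I=d\log\sqrt{\det g}$ has a zero on the compact manifold $\Sigma$, but $I\not\equiv0$ by (F3). If $\nabla_WC\equiv 0$, then $|I|^2$ is constant along the integral curves of $W$. All of them except the point $y_-(w)$ tend to $y_+(w)$, so $|I|^2$ would be constant.
\end{Pf}

\section{Conformality}

The change $F=e^\sigma F_0$ transforms the spray coefficients by the classical formula \cite{Ha}
\begin{equation}\label{spray}
G^i=G_0^i+\sigma_0y^i-\tfrac12F_0^2\sigma^i,\qquad \sigma_0=\sigma_jy^j,\quad \sigma^i=g^{ij}\sigma_j ,
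\end{equation}
where $g$ belongs to $F_0$. We need the transformation of the curvature in a form adapted to the indicatrix.

Let $F_0$ be a Berwald metric on a connected manifold $M$, with connection $D$ and curvature $R^D$, and let $F=F_0/u$. By (F1) all tangent spaces are isometric to one Minkowski space $(V,F_0)$. The linear isometries $b\colon V\to T_xM$ form a principal $\Gamma$-bundle $\cB$ to which $D$ reduces. Taking components in the frame $b$, we obtain functions on $\cB$:
$$w=du\in V^*,\qquad A=u\,D^2u\in S^2V^*,\qquad \rho=u^2R^D\in\cR .$$
For $e\in V$ let $H_e$ be the horizontal vector field on $\cB$ which projects to $u\,b(e)$. Then
\begin{equation}\label{Hw}
H_ew=Ae,
\end{equation}
and the Ricci identity for $du$ reads
\begin{multline}\label{ricci}
(H_{e_1}A)(e_2,e_3)-(H_{e_2}A)(e_1,e_3)\\
=w(e_1)A(e_2,e_3)-w(e_2)A(e_1,e_3)-w(\rho(e_1,e_2)e_3).
\end{multline}

Take a unit speed geodesic $x(t)$ of $F$ and a $D$-parallel frame $b(t)\in\cB$ along it. Write $\dot x=u\,b(y)$ with $y(t)\in\Sigma$. The map $\xi\mapsto u\,b(\xi)$ identifies $T_y\Sigma$ with the normal space of the geodesic. It carries $h$ and $C$ to the fundamental tensor and the Cartan tensor of $F$ at $\dot x$.

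\begin{Prop}\label{trans} \emph{(Transformation formulas)} Along the geodesic,
\begin{equation}\label{flow}
\dot w=Ay,\qquad \dot y=-W .
\end{equation}
Under the above identification the covariant derivative of $F$ along $x(t)$ is the derivative $\nabla_t$ of $\Sigma$ along $y(t)$, and the Jacobi operator of $F$ is
\begin{equation}\label{jac}
\rho_y+A^\sharp+f\,\Id+C(Z)-\nabla_WN-N^2 .
\end{equation}
Along any solution of \emph{(\ref{flow})},
\begin{equation}\label{dC}
\nabla_tC=-\nabla_WC,\qquad \nabla_t^2C=\nabla_W\nabla_WC-\nabla_ZC .
\end{equation}
Here and below $w$ is kept fixed in the derivatives $\nabla_W$.
\end{Prop}

\begin{Pf}
The first equation of (\ref{flow}) is (\ref{Hw}). Since $\dot u=u\lambda$, the vector $D_t\dot x$ has components $u\lambda y+u\dot y$. By (\ref{spray}) with $\sigma=-\log u$ they are equal to $2u\lambda y-u(\lambda y+W)$. This proves (\ref{flow}). Formula (\ref{dC}) follows because $W$ is linear in $w$ and $W_{Ay}(y)=Z(y)$.

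Consider a variation by unit speed geodesics with parameter $\varepsilon$ whose Jacobi field $u\,b(\xi)$ is normal. Write $b(\eta)=D_\varepsilon(\dot x/u)$. As $D$ preserves $F_0$, we have $\eta\in T_y\Sigma$. The vanishing of the torsion gives $\dot\xi=\eta-\lambda\xi+w(\xi)y$. Differentiating the geodesic equation with respect to $\varepsilon$ gives $\dot\eta=-d_\eta W-A^\sharp\xi-\rho_y\xi$. By (\ref{gauss}) and (\ref{hess}) these equations become
$$\nabla_t\xi=\eta-N\xi,\qquad \nabla_t\eta=N\eta-A^\sharp\xi-\rho_y\xi .$$
Therefore
$$\nabla_t^2\xi+(\rho_y+A^\sharp+\nabla_tN-N^2)\xi=0,\qquad \nabla_tN=f\,\Id+C(Z)-\nabla_WN .$$
This equation holds for every normal Jacobi field. If the covariant derivative of $F$ is $\nabla_t+T(t)$, then the Jacobi equation of $F$ has the first order term $2T\nabla_t\xi$. Comparing the two equations we get $T=0$ and (\ref{jac}).
\end{Pf}

\begin{Cor}\label{eqs}
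If $F$ has constant flag curvature $k$, then at every $b\in\cB$ the following equations hold on all of $\Sigma$:
\begin{align}
\rho_y+A^\sharp+f\,\Id+C(Z)-k\,\Id&=\nabla_WN+N^2,\label{E1}\\
\nabla_ZC-kC&=\nabla_W\nabla_WC.\label{E2}
\end{align}
\end{Cor}

\begin{Pf}
Every pair $(b,y)$ is the initial datum of a geodesic. Use (\ref{jac}), (\ref{dC}) and (F2).
\end{Pf}

\section{Special conformal relationships I: constant flag curvature}

{\bf Throughout this section the norm $(V,F_0)$ is not Euclidean.}

\subsection{The first basic step: elimination of the second derivatives} The left hand sides of (\ref{E1}) and (\ref{E2}) are linear in $(A,\rho,k)$, and the right hand sides are quadratic in $w$.

\begin{Lem}\label{inj}
If $(A,\rho,k)\in S^2V^*\times\cR\times\R$ makes the left hand sides of \emph{(\ref{E1})} and \emph{(\ref{E2})} vanish on $\Sigma$, then $A=0$, $\rho=0$ and $k=0$.
\end{Lem}

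\begin{Pf}
The function $\varphi=|I|^2$ is $\Gamma$-invariant and, by Lemma \ref{poles}, not constant. The trace of $\nabla_ZC=kC$ gives $Z\varphi=2k\varphi$. At a maximum point of $\varphi$ this yields $k=0$. Hence $Z\varphi=0$.

By Sard's theorem and compactness, the range of $\varphi$ contains an open interval of regular values. Take a level set belonging to this interval, and a point $y$ where the restriction of $f$ to it is maximal or minimal. Since $Z$ is tangent to the level set, $2|Z|^2=Zf=0$ at $y$. Put $a=\grad\varphi(y)\neq0$. Differentiating $Z\varphi=0$ in the direction $a$ and using (\ref{hess}), we find
$$A(a,a)-f|a|^2=0 .$$
On the other hand $h(\rho_ya,a)=d\varphi(\rho_ya)=0$, because $\rho_ya$ is tangent to the orbit. So the vanishing of the left hand side of (\ref{E1}) gives
$$A(a,a)+f|a|^2=0 .$$
Thus $f(y)=0$. The maximum and the minimum of $f$ on the level set are both zero, so $f$ vanishes on it. Consequently $f$ vanishes on an open subset of $\Sigma$, and $A=0$.

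Now $\rho(a,y)y=0$ for all $a,y\in V$. Hence $\rho(e_1,e_2)e_3$ is totally skew, and the Bianchi identity gives $\rho=0$.
\end{Pf}

Choose a linear left inverse of the injective map in Lemma \ref{inj} and apply it to the right hand sides. We obtain homogeneous quadratic polynomial maps
$$\cA\colon V^*\to S^2V^*,\qquad\cP\colon V^*\to\cR,\qquad\kappa\colon V^*\to\R$$
such that every solution of (\ref{E1}) and (\ref{E2}) satisfies
$$A=\cA(w),\qquad\rho=\cP(w),\qquad k=\kappa(w).$$
For $e\in V$ define the quadratic vector field $Y_e(w)=\cA(w)e$ on $V^*$.

\subsection{The cone of the differentials}
{\bf For the rest of the section we assume, aiming at a contradiction, that $F=F_0/u$ has constant flag curvature and $u$ is not constant.} The next proposition is our substitute for completeness.

\begin{Prop}\label{cone}
There is a closed $\Gamma$-invariant cone $\cV\subset V^*$, $\cV\neq\{0\}$, with the following properties.
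\begin{itemize}
\item[(a)] For $w\in\cV$, equations \emph{(\ref{E1})} and \emph{(\ref{E2})} hold with $A=\cA(w)$, $\rho=\cP(w)$ and $k=\kappa(w)$.
\item[(b)] Identity \emph{(\ref{ricci})} holds on $\cV$ with $Y_e$, $\cA$, $\cP$ in place of $H_e$, $A$, $\rho$.
\item[(c)] On $\cV$ the function $\kappa$ is $\Gamma$-invariant and $Y_e\kappa=0$ for all $e$.
\item[(d)] For any smooth curve $e(t)$ in $V$, a solution of $\dot w=Y_{e(t)}(w)$ which meets $\cV$ stays in $\cV$, and $\kappa$ is constant along it.
\end{itemize}
\end{Prop}

\begin{Pf}
Let $\mathcal J$ be the ideal generated by the homogeneous polynomials on $V^*$ which vanish on $w(\cB)$, and let $\cV$ be its zero set. This is a closed cone containing $w(\cB)\neq\{0\}$. It is $\Gamma$-invariant because $w(\cB)$ is.

By (\ref{Hw}) and Corollary \ref{eqs},
$$H_e(p\circ w)=(Y_ep)\circ w$$
for every polynomial $p$. The statements (a), (b) and (c) are families of homogeneous polynomial identities in $w$. They hold on $w(\cB)$, where $\kappa$ equals the constant flag curvature. Hence they hold on $\cV$.

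The displayed formula also shows that $Y_e\mathcal J\subset\mathcal J$. If $p_1,\dots,p_m$ generate $\mathcal J$, then along a solution in (d) the functions $p_i(w(t))$ satisfy a homogeneous linear system of ordinary differential equations. If they vanish at one time, they vanish at all times. The last assertion of (d) follows from (c).
\end{Pf}

\subsection{The negative case}

\begin{Thm}\label{neg}
$\kappa\geq0$ on $\cV$.
\end{Thm}

\begin{Pf}
For $w\in\cV$, equation (\ref{E2}) gives
$$W(W|C|^2)-Z|C|^2=2|\nabla_WC|^2-2\kappa(w)|C|^2 .$$
At a maximum point of $|C|^2$ the left hand side is non-positive and $C\neq0$.
\end{Pf}

\subsection{The second basic step: the sphere of the poles}

\begin{Thm}\label{zero}
$\kappa$ has no zero on $\cV\setminus\{0\}$.
\end{Thm}

We prove this by contradiction, with the help of three lemmas. Suppose that $\cV_0=\cV\cap\{\kappa=0\}\neq\{0\}$. Put
$$L=\operatorname{span}\cV_0,\quad \ell=\dim L,\quad U=\{v\in V\mid w(v)=0\text{ for all }w\in L\},\quad S=\nu^{-1}(L).$$
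The set $S\subset\Sigma$ consists of the poles of the non-zero elements of $L$. It is a $\Gamma$-invariant embedded sphere of dimension $\ell-1$. At $y\in S$ its tangent space is $\{W_w(y)\mid w\in L\}$, and its normal space in $T_y\Sigma$ is $U$.

By Proposition \ref{cone} the system (\ref{flow}), with $A=\cA(w)$, defines a local flow on $\cV_0\times\Sigma$. By (\ref{dC}) and (\ref{E2}),
\begin{equation}\label{affine}
\nabla_t^2C=0
\end{equation}
along its trajectories. Moreover $\cA(w)e\in L$ for $w\in\cV_0$ and $e\in V$, since the integral curves of $Y_e$ stay in $\cV_0$. Thus
\begin{equation}\label{supp}
\cA(w)\in S^2L\qquad(w\in\cV_0).
\end{equation}

\begin{Lem}\label{par}
$\nabla_aC=0$ for every $a\in TS$.
\end{Lem}

\begin{Pf}
There is nothing to prove if $\ell=1$, so let $\ell\geq2$. Let $\Omega\subset\Sigma$ be the set where $|C|^2$ is maximal. Consider the trajectory starting at $(w',y)\in\cV_0\times\Omega$. By (\ref{affine}), in a parallel frame $C$ is an affine function of $t$. Its norm is maximal at $t=0$, so it is constant. Hence $\nabla_{W_{w'}}C=0$ at $y$, and $y(t)$ is a curve in $\Omega$, defined for small $|t|$, with initial velocity $-W_{w'}(y)$. By linearity, $\nabla_{W_w}C=0$ on $\Omega$ for all $w\in L$. It remains to show that $S\subset\Omega$.

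Let $0\neq w\in L$ and let $y$ maximize $w$ on $\Omega$. Differentiating $w$ along the above curves gives $h(W_w,W_{w'})=0$ at $y$ for all $w'\in\cV_0$, and so for all $w'\in L$. Taking $w'=w$ we see that $y$ is a pole of $w$. If $y=y_-(w)$, then $\Omega=\{y\}$. In that case all the fields $W_{w'}$ with $w'\in \cV_0$ vanish at $y$, which forces $\ell=1$. Therefore $y=y_+(w)$. Every point of $S$ is of the form $y_+(w)$ with $w\in L$.
\end{Pf}

\begin{Lem}\label{van}
$C(a)=0$ for every $a\in TS$. In particular $U\neq\{0\}$.
\end{Lem}

\begin{Pf}
Again we may assume $\ell\geq2$. A constant vector $v\in U$ is a normal field along $S$, and $\nabla_av=C(a)v$ by (\ref{gauss}). So the second fundamental form of $S$ in $\Sigma$ is $-(C(a)a')^\perp$, where $\perp$ denotes the projection to $U$. Along a geodesic $\gamma$ of $S$, Lemma \ref{par} gives
$$\frac{d}{dt}C(\dot\gamma,\dot\gamma,\dot\gamma)=-3\,|(C(\dot\gamma)\dot\gamma)^\perp|^2 .$$
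The geodesic flow of the compact manifold $S$ preserves the Liouville measure. Hence the integral of the right hand side over the unit tangent bundle is zero. It follows that $S$ is totally geodesic and that $C(a)$ preserves both $T_yS$ and $U$ for $a\in T_yS$.

Let $a\in T_yS$ be a unit vector and let $\gamma\colon\R\to S$ be the geodesic with $\dot\gamma(0)=a$. The operator $C(\dot\gamma)$ is parallel along $\gamma$. Take a unit eigenvector of $C(a)$ in $U$, with eigenvalue $\mu$, and extend it to a parallel field $e(t)$. By (\ref{gauss}), $\dot e=-\mu e$ in $V$. The unit tangent vectors of $\Sigma$ form a compact subset of $V\setminus\{0\}$, so $\mu=0$. Thus $C(a)|_U=0$.

Finally choose $a$ to maximize $C(a,a,a)$ on the unit sphere of $T_yS$, and let $\mu$ be the maximum. Then $C(a)a=\mu a$, and (\ref{gauss}) gives $\ddot\gamma+\mu\dot\gamma+\gamma=0$ in $V$. This equation has a non-zero solution bounded on $\R$ only if $\mu=0$. So the cubic form $C$ vanishes on $T_yS$, and the first assertion follows.

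If $U=\{0\}$, then $S=\Sigma$ and $C=0$, which has been excluded.
\end{Pf}

\begin{Lem}\label{form}
There is an inner product on $L$ such that $\langle w,\cA(w)e\rangle=|w|^2\,w(e)$ for all $w\in\cV_0$ and $e\in V$.
\end{Lem}

\begin{Pf}
Let $w\in\cV_0$ and $y\in S$. By (\ref{supp}) both $W$ and $Z$ are tangent to $S$. Lemma \ref{van} shows that along $S$
$$C(Z)=0,\qquad N=\lambda\,\Id,\qquad\nabla_WN=|W|^2\,\Id .$$
Evaluate (\ref{E1}) on a non-zero $v\in U$. We have $A(v,v)=0$ by (\ref{supp}). We also have $h(\rho_yv,v)=0$, because the $\Gamma$-orbit of $y$ lies in $S$. What remains is
\begin{equation}\label{Ayy}
A(y,y)=\lambda^2+|W|^2=g_y^{-1}(w,w).
\end{equation}

Fix $y_0\in S$ and let $\langle\cdot,\cdot\rangle$ be the restriction of $g_{y_0}^{-1}$ to $L$. For any covector, (\ref{hess}) shows that the derivative of $\lambda^2+|W|^2$ in the direction $a$ is $-2C(a,W,W)$. This is zero for $a\in TS$. So the inner product does not change when $y_0$ moves in its component $S_0$ of $S$.

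Let $\theta_1,\dots,\theta_\ell$ be an orthonormal basis of $L$. For $y\in S_0$ we have $\theta_i(y)=\langle\theta_i,\nu(y)\rangle$, and the covectors $\pm\nu(y)$ fill the unit sphere of $L$. Therefore (\ref{supp}) and (\ref{Ayy}) imply $\cA(w)=|w|^2\sum_i\theta_i\otimes\theta_i$.
\end{Pf}

\noindent
{\bf The proof of Theorem \ref{zero}.} Fix non-zero elements $w_0\in\cV_0$ and $v\in U$. Consider a trajectory $(w(t),y(t))$ starting at $(w_0,y_0)$, where $\nu(y_0)(v)\neq0$. Along it
$$\frac{d}{dt}\nu(y)=-g(W,\cdot)=\lambda\nu(y)-w .$$
Together with Lemma \ref{form} this gives
$$\frac{d}{dt}\,\nu(y)(v)=\lambda\,\nu(y)(v),\qquad\frac{d}{dt}|w|=\lambda|w| .$$
So $|w|$ is a constant multiple of the bounded function $\nu(y)(v)$, and the trajectory exists for all $t\in\R$. By (\ref{affine}), $C$ is an affine function of $t$ in a parallel frame. Being bounded, it is constant. Hence $\nabla_{W_{w_0}}C=0$ at $y_0$. The points $y_0$ with $\nu(y_0)(v)\neq0$ are dense in $\Sigma$, which contradicts Lemma \ref{poles}. \hfill$\square$

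\subsection{The positive case}

\begin{Thm}\label{pos}
$\kappa$ is not positive everywhere on $\cV\setminus\{0\}$.
\end{Thm}

\begin{Pf}
Otherwise $\cV_1=\cV\cap\{\kappa=1\}$ is compact and non-empty, and it is invariant under the flows of the fields $Y_e$. Let $w$ be a maximum point on $\cV_1$ of the dual norm $F^*(w)=w(y_+(w))$. Put $y=y_+(w)$ and $\lambda=F^*(w)>0$, so that $w=\lambda\nu(y)$. Differentiating $W_w(y_+(w))=0$ with respect to $w$ and using (\ref{hess}), we get
$$d_wF^*(\zeta)=\zeta(y),\qquad d^2_wF^*(\zeta,\zeta)=\frac1\lambda|W_\zeta(y)|^2\qquad(\zeta\in V^*).$$
The conditions $Y_eF^*=0$ for all $e$ say that $Ay=0$. Thus $Y_y(w)=0$, and $f=0$, $Z=0$ at $y$. For a unit vector $a\in T_y\Sigma$ the second derivative test gives
$$0\geq Y_aY_aF^*=\frac1\lambda|A^\sharp a|^2+(Y_a\cA)(y,a).$$
Apply Proposition \ref{cone} (b) with $(e_1,e_2,e_3)=(a,y,a)$. Since $Y_y(w)=0$, formula (\ref{skew}) yields
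$$(Y_a\cA)(y,a)=-\lambda A(a,a)+\lambda\,h(\rho_ya,a).$$
At the pole $y$, equation (\ref{E1}) reduces to $h(\rho_ya,a)=1+\lambda^2-A(a,a)$. Altogether
$$0\geq\frac1\lambda|A^\sharp a|^2-2\lambda A(a,a)+\lambda^3+\lambda=\frac1\lambda|A^\sharp a-\lambda^2a|^2+\lambda>0,$$
a contradiction.
\end{Pf}

\section{Special conformal relationships II: the Douglas tensor}

{\bf In this section $F$ is an arbitrary Finsler metric and we work in one tangent space $V=T_pM$, where $d_p\sigma\neq0$.} Subscripts on $F$ denote $y$-derivatives.

\subsection{A linear equation for the norm} The expression differentiated in (F4) does not change if we add to $G^i$ a term $Py^i$ with $P$ homogeneous of degree one. By (\ref{spray}), the Douglas tensors of $F$ and $e^\sigma F$ therefore agree over $p$ if and only if
\begin{equation}\label{quad}
F^2\sigma^i=Q^i(y)+P(y)y^i
\end{equation}
for such a function $P$ and a homogeneous quadratic polynomial map $Q\colon V\to V$. The kernel of $F_{ij}=(g_{ij}-F_iF_j)/F$ is $\R y$. So (\ref{quad}) is equivalent to
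\begin{equation}\label{lin}
F_{ij}Q^j=F\sigma_i-\sigma_0F_i .
\end{equation}
The reverse norm $\bar F(y)=F(-y)$ satisfies (\ref{lin}) with the same $Q$ and $\sigma_i$.

\begin{Thm}\label{doug}
A Minkowski norm satisfying \emph{(\ref{lin})} has the form $F=\sqrt a+c\,\sigma_0$, where $a$ is an inner product and $c\in\R$.
\end{Thm}

\subsection{The proof of Theorem \ref{doug}: integration along lines} By (\ref{lin}), $Q(y)\in\R y$ holds exactly on the two rays through the poles of $d_p\sigma$. Since $Q$ is even, these rays are opposite. Choose linear coordinates $y=(t,v)\in\R\times\R^{n-1}$ such that $t=\sigma_0$ and the poles lie on the line $v=0$. Write $Q=(Q^0,Q')$ accordingly, and put
$$\phi(v)=F(1,v),\qquad X(v)=Q^0(1,v)\,v-Q'(1,v).$$
The Hessian $\phi''$ is positive definite, and $X$ vanishes only at $v=0$. By homogeneity, the $v$-components of (\ref{lin}) read
\begin{equation}\label{chart}
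\phi''(v)X(v)=\phi'(v).
\end{equation}
Hence $\phi'(0)=0$, and differentiation at $0$ gives $d_0X=\Id$. Consequently
$$X(v)=v-q(v)+r(v)v,$$
where $q$ is a homogeneous quadratic map and $r(v)=Q^0(0,v)$. Contracting (\ref{quad}) with $\sigma_i$ at $t=0$, we find $r(v)=F^2g^{ij}\sigma_i\sigma_j>0$ for $v\neq0$.

Let $m=\phi''(0)$ and let $\phi_3$ be the cubic Taylor term of $\phi$ at $0$. The quadratic terms of (\ref{chart}) give
\begin{equation}\label{cubic}
\phi_3'(v)=m(q(v),\cdot).
\end{equation}

Suppose that $e\neq0$ and $q(e)=\mu e$. Then
$$X(se)=s\Delta(s)e,\qquad\Delta(s)=1-\mu s+r(e)s^2,$$
and $\Delta>0$ on $\R$ because $X$ has no other zero than the origin. By (\ref{chart}), $\psi(s)=\phi'(se)$ satisfies $s\Delta\psi'=\psi$ and $\psi'(0)=m(e,\cdot)$. Integration gives
\begin{equation}\label{sol}
\phi'(se)=\frac{s}{\sqrt{\Delta(s)}}\exp\left(\frac\mu2\int_0^s\frac{d\tau}{\Delta(\tau)}\right)m(e,\cdot).
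\end{equation}
The exponential is an arctangent factor of the kind that occurs in Asanov's metrics, cf. \cite{V2}. By homogeneity, $\phi'(se)(e)\to\pm F(0,\pm e)$ as $s\to\pm\infty$. So
$$\frac{F(0,e)}{F(0,-e)}=\exp\left(\frac\mu2\int_{-\infty}^{\infty}\frac{d\tau}{\Delta(\tau)}\right).$$
The right hand side depends only on $Q$ and $e$, so the same formula holds for $\bar F$. For $\bar F$ the left hand side is replaced by its reciprocal. Therefore $\mu=0$.

If $\phi_3\neq0$, let $e$ maximize it on the unit sphere of $m$. By (\ref{cubic}), $q(e)=\mu e$ with $\mu=3\phi_3(e)>0$, which we have just excluded. Hence $\phi_3=0$ and $q=0$. Now (\ref{sol}) applies to every $e$, with $\mu=0$:
$$\phi'(v)=\frac{m(v,\cdot)}{\sqrt{1+r(v)}} .$$

We claim that $m(v,v)=c_1r(v)$ for a constant $c_1>0$. This is clear if $n=2$. If $n\geq3$, the closedness of the above one-form shows that the differentials of $r(v)$ and $m(v,v)$ are proportional. By Euler's relation the quotient of the two quadratic forms is then constant on the connected set $\R^{n-1}\setminus\{0\}$.

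It follows that $\phi=c_1\sqrt{1+r}+c_2$, that is,
$$F(t,v)=c_1\sqrt{t^2+r(v)}+c_2t\qquad(t>0).$$
The same argument for $\bar F$ gives a formula of this form for $t<0$, with the same $r$. The constants agree because $F$ and $\partial F/\partial t$ are continuous at $t=0$, $v\neq0$. \hfill$\square$

\section{The proofs of the main theorems}

\subsection{The proof of Theorem A} Suppose that $u$ is not constant and that the model norm $(V,F_0)$ is not Euclidean. Proposition \ref{cone} provides the cone $\cV\neq\{0\}$. By Theorems \ref{neg} and \ref{zero}, $\kappa$ is positive on $\cV\setminus\{0\}$. This contradicts Theorem \ref{pos}, and the first statement is proved.

Now let $F$ be locally conformally Berwald and of constant flag curvature. The linear isometry class of the tangent norm is locally constant, hence constant. If $F$ is not Riemannian, the first statement shows that $u$ is constant in every representation $F=F_0/u$ over a connected open set. Then $w=0$, so Corollary \ref{eqs} and Lemma \ref{inj} give $\rho=0$. By (F1), $F$ is locally Minkowskian. \hfill$\square$

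\subsection{The proof of Theorem B} If the Douglas tensors coincide over $p$, then Theorem \ref{doug} gives the stated form of $F$. Conversely, equation (\ref{lin}) is linear in $F$. For $Q^i=a(y,y)\,a^{ij}\sigma_j$ it is satisfied by both $\sqrt a$ and $\sigma_0$, and hence by $\sqrt a+c\,\sigma_0$.

If both metrics are Douglas, then $F=\sqrt a+c\,d\sigma$ on a neighbourhood of $p$ where $d\sigma\neq0$. The two terms are the even and the odd part of $F$, so $a$ and $c$ are smooth. By (F4) the form $c\,d\sigma$ is closed, so locally it is $d(\chi\circ\sigma)$. Conversely, $d(\chi\circ\sigma)$ and $e^\sigma d(\chi\circ\sigma)$ are both closed, and (F4) shows that both metrics are Douglas. \hfill$\square$

\section{A note on R-quadratic and Einstein metrics}

A Finsler metric is called R-quadratic if its Riemann curvature is quadratic in $y$. Equivalently, the horizontal curvature $R^F$ of its Berwald connection depends only on the position. Berwald metrics have this property, so the following result contains the solution \cite{V1} of Matsumoto's problem.

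\begin{Thm}
Let $F_0$ be a Berwald metric on a connected manifold of dimension $n\geq2$ and let $u$ be a non-constant positive function. If $F=F_0/u$ is R-quadratic, then $F$ is Riemannian.
\end{Thm}

\begin{Pf}
The tensor $R^F$ satisfies the first Bianchi identity. The linear vector fields $y\mapsto R^F(e_1,e_2)y$ are the curvature fields of the nonlinear connection, so they are tangent to the indicatrix. Hence the components of $R^F$ in a frame $b\in\cB$ belong to $\cR$. For R-quadratic metrics the function $c(t)$ in (F2) satisfies $c''=0$ \cite{Sh}. By Proposition \ref{trans}, equations (\ref{E1}) and (\ref{E2}) therefore hold with $k=0$ and with $u^2(R^D-R^F)$ in place of $\rho$.

Suppose that the model norm is not Euclidean. The proof of Proposition \ref{cone} then gives a cone $\cV\neq\{0\}$ with the properties (a), (c) and (d), on which $\kappa=0$. The proof of Theorem \ref{zero} does not use (b), so it gives a contradiction.
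\end{Pf}

Our proof of Theorem A uses the whole tensor equation (\ref{E1}) together with (\ref{E2}). The Einstein condition provides only the trace of (\ref{E1}). Whether a conformally flat Einstein metric of arbitrary type must be Riemannian or locally Minkowskian is not decided here.

\end{document}
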